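\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Diffusion limit for Carleman models: all exponents]
{The diffusion limit for generalized Carleman models\\ with inflow conditions:\\ all exponents and integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the two-speed Carleman system in an interval, with prescribed incoming densities and with a collision frequency equal to the $\alpha$-th power of the macroscopic density. Its nonlinear diffusion limit was known for $|\alpha|\le1$ and positive Lipschitz boundary data. We prove it for every real $\alpha$, all nonnegative integrable initial data, and all nonnegative integrable boundary data for which the limiting Dirichlet problem has a very weak formulation. The convergence is strong and uniform in time. For $\alpha\ge0$ we also identify the limit without this last restriction, which may lead to instantaneous extinction. For $\alpha<0$ the integrability exponent required of the boundary data is optimal. On the whole line, the method gives the diffusion limit for $1<\alpha<2$, previously known for $1<\alpha<4/3$.
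\end{abstract}

\maketitle

\section{Carleman models and nonlinear diffusion}

Carleman's model \cite{Carl} of the Boltzmann equation has only two velocities, $+1$ and $-1$. Let $u$ and $v$ be the corresponding particle densities, and suppose that collisions reverse velocities at the rate $(u+v)^\alpha$. In the parabolic scaling one obtains
\begin{equation}\label{kin}
\begin{aligned}
\eps^2\p_tu_\eps+\eps\p_xu_\eps&=(u_\eps+v_\eps)^\alpha(v_\eps-u_\eps),\\
\eps^2\p_tv_\eps-\eps\p_xv_\eps&=(u_\eps+v_\eps)^\alpha(u_\eps-v_\eps).
\end{aligned}
\end{equation}
Carleman's own model is $\alpha=1$, and $\alpha=0$ is the linear Goldstein--Taylor model. We pose \eqref{kin} on $(0,T)\times(0,1)$, with
\begin{equation}\label{data}
(u_\eps,v_\eps)|_{t=0}=(u^{in},v^{in}),\qquad u_\eps(t,0)=\varphi^-(t),\qquad v_\eps(t,1)=\varphi^+(t).
\end{equation}
The density $\rho_\eps=u_\eps+v_\eps$ and the current $j_\eps=(u_\eps-v_\eps)/\eps$ satisfy
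$$
\p_t\rho_\eps+\p_xj_\eps=0,\qquad \eps^2\p_tj_\eps+\p_x\rho_\eps=-2\rho_\eps^\alpha j_\eps .
$$
Formally, the limit $\eps\to0$ is therefore described by
\begin{equation}\label{diff}
\p_t\rho=\tfrac12\p_{xx}A(\rho),\qquad
A(y)=\begin{cases}y^{1-\alpha}/(1-\alpha),&\alpha\ne1,\\ \ln y,&\alpha=1,\end{cases}
\end{equation}
with the initial and boundary conditions
\begin{equation}\label{diffdata}
\rho|_{t=0}=\rho^{in}:=u^{in}+v^{in},\qquad \rho|_{x=0}=b^-:=2\varphi^-,\qquad \rho|_{x=1}=b^+:=2\varphi^+ .
\end{equation}
When $\alpha\ge1$ we set $A(0)=-\infty$.

The first results, for $\alpha=1$, are due to Kurtz \cite{Kurtz} and McKean \cite{McKean}. On the line, Pulvirenti and Toscani \cite{PT} and Lions and Toscani \cite{LT} treated exponents $\alpha<1$ under weighted integrability assumptions. Salvarani and V\'azquez \cite{SV} covered all integrable data for $|\alpha|\le1$. Salvarani and Toscani \cite{ST} reached $1<\alpha<4/3$ and left open the range $4/3\le\alpha<2$. Multidimensional versions with $|\alpha|\le1$ are studied by Choi and Lee \cite{CL}.

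With the inflow conditions \eqref{data}, the linear case was solved in \cite{Salv}. The closest work to ours, and to our knowledge the most general one for this problem, is that of Golse and Salvarani \cite{GS}. They prove convergence in $L^2((0,T)\times(0,1))$ when $|\alpha|\le1$, the initial data are in $L^3$, and the boundary data are Lipschitz and bounded away from $0$. Their proof rests on an $L^2$ bound for $j_\eps$, obtained from the entropy relative to a profile that matches the boundary data.

The present paper treats every $\alpha\in\R$, with data that are merely integrable and may vanish. In this generality we have no $L^2$ bound on the current, and the collision operator is not dissipative in $L^1$ when $|\alpha|>1$. Two observations replace these tools. First, the monotonicity behind the $L^1$ contraction survives for every $\alpha$ if \emph{one} of the two states being compared is close to equilibrium, up to a negligible exceptional set when $\alpha<-1$. Second, the $L^1$ distance with weight $x(1-x)$ admits a correction of order $\eps$ whose evolution sees the boundary data only through $A(b^\pm)$, with no factor $1/\eps$. The remaining error is $\eps$ times an entropy production, and we show that it vanishes in the limit.

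Several ingredients are borrowed. Comparison with a truncated asymptotic expansion is used in \cite{CL} in the dissipative range. The entropies $(y-\xi)_+$ and the decomposition of the entropy production into levels come from \cite{Kr,LPT}. The first step in the proof of Proposition \ref{P-prod} is a variant of the relative entropy argument of \cite{GS}.

\section{Main results}

Throughout, $u^{in},v^{in}\in L^1(0,1)$ and $\varphi^\pm\in L^1(0,T)$ are nonnegative. We write $y_\pm=\max(\pm y,0)$, and $\wedge$, $\vee$ for the minimum and maximum. We also set
$$
G(x)=x(1-x),\qquad \|f\|_G=\int_0^1|f|\,G\,dx,\qquad L^1_G=L^1((0,1);G\,dx).
$$

\subsection{Solutions of the Carleman system}

\begin{Def}
A strong solution of \eqref{kin}--\eqref{data} is a pair of nonnegative functions in $C([0,T];L^1(0,1))$ whose collision term, taken to be $0$ where $u_\eps=v_\eps=0$, is integrable, and which satisfies \eqref{kin}--\eqref{data} in integrated form along almost every characteristic.

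Let $\rho_{\eps,n}$ be the density of the strong solution obtained when each datum $g$ is replaced by $(g\vee\frac1n)\wedge n$. A generalized density is a cluster point of $\rho_{\eps,n}$ as $n\to\infty$, for weak convergence in $L^1(0,1)$ uniformly in $t$.
\end{Def}

By the entropy inequality \eqref{ent} below, a strong solution takes its values in every closed interval that contains the values of its data. A fixed point argument then gives a unique strong solution if $\alpha\ge0$ and the data are bounded, or if $\alpha\le0$ and the data are bounded away from $0$. In particular $\rho_{\eps,n}$ is well defined.

Generalized densities always exist. Indeed, for fixed $\eps$, \eqref{ent} with $\Phi(y)=(y-\xi)_+$ gives uniform integrability, and the continuity equation gives weak equicontinuity in time. In the two cases just mentioned, the only generalized density is that of the strong solution. For $|\alpha|\le1$ and arbitrary data it is unique by the $L^1$ contraction property \cite{LT,SV}, and it is the density of the generalized solution used in \cite{GS}.

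There remain the cases $\alpha>1$ with unbounded data, and $\alpha<-1$ with data not bounded away from $0$. There we do not prove that \eqref{kin} is well posed for fixed $\eps$, and we shall not need it: \emph{in the theorems below, $\rho_\eps$ is the density of any strong solution, or any generalized density.}

\subsection{Solutions of the nonlinear diffusion equation}

A positive $C^\infty$ solution of \eqref{diff} on $[0,T]\times[0,1]$ will be called \emph{regular}. Smooth positive data that equal $1$ near the corners $(0,0)$ and $(0,1)$ produce a regular solution, which lies between the extreme values of the data \cite{LSU}. Two regular solutions satisfy Kato's inequality
\begin{equation}\label{kato}
\p_t(\rho_1-\rho_2)_+\le\tfrac12\p_{xx}(A(\rho_1)-A(\rho_2))_+ .
\end{equation}
Multiplying it by $G$ gives
\begin{equation}\label{stab}
\begin{aligned}
\|(\rho_1-\rho_2)_+(t)\|_G&+\int_0^t\!\!\int_0^1(A(\rho_1)-A(\rho_2))_+\\
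&\le\|(\rho_1^{in}-\rho_2^{in})_+\|_G+\frac12\sum_\pm\int_0^t(A(b_1^\pm)-A(b_2^\pm))_+ .
\end{aligned}
\end{equation}
This leads to the usual notion of limit solution in a weighted space; compare \cite[Chapter 6]{VPME}.

\begin{Prop}\label{P-limit}
Assume that $A(b^\pm)\in L^1(0,T)$. There are regular solutions $\rho_k$ such that $\rho_k^{in}\to\rho^{in}$ in $L^1_G$ and $A(b_k^\pm)\to A(b^\pm)$ in $L^1(0,T)$. All such sequences converge in $C([0,T];L^1_G)$ to the same function $\rho$, which we call the solution of \eqref{diff}--\eqref{diffdata}. Any two such solutions satisfy \eqref{stab}. Moreover $A(\rho)$ is integrable, and
\begin{equation}\label{vweak}
\begin{aligned}
\int_0^T\!\!\int_0^1\Big(\rho\,\p_t\phi+\tfrac12A(\rho)\p_{xx}\phi\Big)&+\int_0^1\rho^{in}\phi(0,x)\,dx\\
&=\frac12\int_0^T\big(A(b^+)\p_x\phi(t,1)-A(b^-)\p_x\phi(t,0)\big)dt
\end{aligned}
\end{equation}
for every smooth $\phi$ that vanishes at $x=0$, $x=1$ and $t=T$.
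\end{Prop}

\begin{proof}
Truncate the data from above and below, set them equal to $1$ near the corners, and mollify. By \eqref{stab}, $\rho_k$ is a Cauchy sequence in $C([0,T];L^1_G)$, $A(\rho_k)$ is a Cauchy sequence in $L^1$, and the limits do not depend on the approximation. A subsequence converges almost everywhere, so the second limit is $A(\rho)$. Both \eqref{stab} and \eqref{vweak} pass to the limit.
\end{proof}

\subsection{The convergence results}

\begin{Thm}\label{T-main}
Let $\alpha\in\R$, and assume that $A(2\varphi^\pm)\in L^1(0,T)$. Let $\rho$ be the solution of \eqref{diff}--\eqref{diffdata}. Then
$$
\lim_{\eps\to0}\ \sup_{0\le t\le T}\|\rho_\eps(t)-\rho(t)\|_G=0 .
$$
If in addition $\varphi^\pm$ are bounded and $u^{in},v^{in}\in L^r(0,1)$ for some $1\le r<\infty$, the same holds with the norm of $L^r(0,1)$.
\end{Thm}

The case $|\alpha|\le1$, $r=3$ contains the theorem of \cite{GS} described above. The hypothesis on $\varphi^\pm$ is the one needed to write \eqref{vweak}. It means $\varphi^\pm\in L^{1-\alpha}$ if $\alpha<0$, and it is automatic if $0\le\alpha<1$. It means $\ln\varphi^\pm\in L^1$ if $\alpha=1$, and $(\varphi^\pm)^{1-\alpha}\in L^1$ if $\alpha>1$.

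The next result concerns data that violate this hypothesis. Call an interval $I\subset(0,T)$ \emph{good} if $A(b^-)$ and $A(b^+)$ both belong to $L^1(I)$. For $\alpha\ge1$ and $\delta>0$, let $\rho^\delta$ be the solution of \eqref{diff} with data $\rho^{in}$ and $b^\pm\vee\delta$. By \eqref{stab}, $\rho^\delta(t)$ decreases to a limit $\rho^0(t)\in L^1_G$ as $\delta\downarrow0$.

\begin{Thm}\label{T-sharp}
\emph{(a)} Let $\alpha\ge1$. For all nonnegative integrable data and every $t\in[0,T]$,
$$
\lim_{\eps\to0}\|\rho_\eps(t)-\rho^0(t)\|_G=0 .
$$
If $t>0$ and no interval $(s,t)$ with $s<t$ is good, then $\rho^0(t)=0$. In particular, if $\varphi^-\equiv0$ or $\varphi^+\equiv0$, then $\rho_\eps(t)\to0$ for every $t>0$.

\emph{(b)} Let $\alpha<0$ and $1\le r<1-\alpha$. There exists $\varphi\in L^r(0,T)$, with $\varphi\ge\frac12$, such that for $\varphi^\pm=\varphi$ and $u^{in}=v^{in}=\frac12$ one has
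$$
\limsup_{\eps\to0}\|\rho_\eps(T)\|_G=+\infty .
$$
\end{Thm}

Thus $\rho_\eps(t)$ converges in $L^1_G$ for every $t$ and all nonnegative integrable data if and only if $\alpha\ge0$. The extinction in (a) is the kinetic counterpart of the nonexistence results of \cite{V92} for \eqref{diff}.

Our last result concerns the Cauchy problem on $\R$. There the collision term of a strong solution need only be locally integrable, and generalized densities are defined with the truncation $g\wedge n$. For $1<\alpha<2$ and nonnegative $\rho^{in}\in L^1(\R)$, it is proved in \cite{ERV} that \eqref{diff} has a maximal solution. This solution belongs to $C([0,T];L^1(\R))$, conserves mass, and depends on $\rho^{in}$ as a contraction of $L^1(\R)$.

\begin{Thm}\label{T-line}
Let $1<\alpha<2$, and let $u^{in},v^{in}\in L^1(\R)$ be nonnegative. Then $\rho_\eps$ converges in $L^1(\R)$, uniformly on $[0,T]$, to the maximal solution of \eqref{diff} with initial datum $u^{in}+v^{in}$.
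\end{Thm}

\section{Uniform estimates}

Norms are weakly lower semicontinuous. It is therefore enough to prove the convergence statements for strong solutions whose data are either the original ones, or are truncated at a level $n(\eps)\ge2$ with $n(\eps)\to\infty$. We do so from now on, with $0<\eps<1$. Set
$$
U=2u_\eps,\quad V=2v_\eps,\quad j=j_\eps=\frac{U-V}{2\eps},\quad q=\rho_\eps^\alpha j,\quad D_\pm=\eps\p_t\pm\p_x .
$$
Then $\rho_\eps=\frac12(U+V)$, $|j|\le\rho_\eps/\eps$, and \eqref{kin} reads
\begin{equation}\label{sys}
D_+U=-2q,\qquad D_-V=2q .
\end{equation}
We shall also write $2\eps q=h(U,V)$, where $h(U,V)=\big(\frac{U+V}2\big)^\alpha(U-V)$.

Put $U^{in}=2u^{in}$ and $V^{in}=2v^{in}$, and denote by $U^{in}_\eps,V^{in}_\eps,b_\eps^\pm$ the possibly truncated data of $(U,V)$. Each of these lies between $1$ and the original datum, and converges to it pointwise.

In this section and in \S\S\ref{S-dist}--\ref{S-ext} we assume that $(0,T)$ is good if $\alpha<0$. Hence $A(b^\pm)_+\in L^1(0,T)$ for every $\alpha$. The symbol $\iint$ denotes the integral over $(0,T)\times(0,1)$.

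\subsection{Entropy inequalities}

The functions $U$ and $V$ are absolutely continuous along almost every characteristic, so the chain rule applies to \eqref{sys}. Let $\Phi\ge0$ be convex and Lipschitz on $[0,\infty)$. Discarding the outgoing traces, we get for $\tau<t$
\begin{equation}\label{ent}
\begin{aligned}
\eps\int_0^1(\Phi(U)+\Phi(V))(t)&+2\int_\tau^t\!\!\int_0^1q\,(\Phi'(U)-\Phi'(V))\\
&\le\eps\int_0^1(\Phi(U)+\Phi(V))(\tau)+\sum_\pm\int_\tau^t\Phi(b_\eps^\pm).
\end{aligned}
\end{equation}
The entropy production splits into levels:
$$
q\,(\Phi'(U)-\Phi'(V))=\int_0^\infty d_\xi\,\Phi''(d\xi),\qquad d_\xi:=q\,(\one_{U>\xi}-\one_{V>\xi})\ge0 .
$$

\subsection{The ballistic region}

The mean free path is of order $\eps\rho_\eps^{-\alpha}$. We cut off the nonlinearity $A$ where this length is comparable to that of the interval. Define
\begin{equation}\label{defB}
B(y)=\int_1^y(z^{-\alpha}\wedge\Lambda)\,dz,\qquad \cE=\{(t,x):\rho_\eps>0,\ \rho_\eps^{-\alpha}>\Lambda\},
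\end{equation}
with $\Lambda=2^{1+|\alpha|}/\eps$. The function $B$ is strictly increasing, Lipschitz and $C^1$ on $[0,\infty)$. Its derivative is monotone, $B'\le A'$, and $|B''|\le|A''|$. Since $\eps B'$ is bounded, dominated convergence gives $\eps B(y)\to0$ for each $y\ge0$.

\begin{Prop}\label{P-ball}
\emph{(i)} If $I$ is good, then $\int_I\int_0^1|j|\one_\cE\to0$.

\emph{(ii)} Fix $N,\gamma>0$. There are numbers $\omega_\eps\to+\infty$ such that, outside a set of measure $o(\eps)$ in $(0,T)\times(0,1)$,
$$
U\wedge V\le N\ \text{ and }\ |U-V|\ge\gamma\quad\Longrightarrow\quad |q|\ge\omega_\eps .
$$
\end{Prop}

\begin{proof}
(i) For $\alpha=0$ the set $\cE$ is empty. Otherwise define $L$ by $L^\alpha=\eps/2$. Let $\Phi(y)=(y-L)_+$ if $\alpha<0$, and $\Phi(y)=(L-y)_+$ if $\alpha>0$. The quantity
$$
D_+\Phi(U)=\Phi'(U)\rho_\eps^\alpha(V-U)/\eps
$$
can be positive only if $\Phi(V)>0$ and $U$ lies between $L$ and $V$. In that case $\rho_\eps^\alpha\le\eps/2$ and $|V-U|\le\Phi(V)$. Hence $D_+\Phi(U)\le\frac12\Phi(V)$, and likewise $D_-\Phi(V)\le\frac12\Phi(U)$. Multiply these inequalities by $1-x$ and $x$ respectively, and integrate. If $\tau$ is the left end of $I$, this gives
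$$
\frac12\int_I\int_0^1(\Phi(U)+\Phi(V))\le\eps\int_0^1(\Phi(U)+\Phi(V))(\tau)+\sum_\pm\int_I\Phi(b^\pm_\eps).
$$

We claim that the right side is $o(\eps)$. If $\alpha<0$ we may take $I=(0,T)$, and the first term is $o(\eps)$ because $L\to\infty$. If $\alpha>0$ it is $o(\eps)$ because $\Phi\le L\to0$. For the second term, $\Phi(b_\eps^\pm)\le\Phi(b^\pm)$ for small $\eps$. Since $A'\ge2/\eps$ where $\Phi>0$, we have
$$
\frac2\eps\Phi(y)\le\begin{cases}A(y)\one_{y>L},&\alpha<0,\\ A(L),&0<\alpha<1,\\ |A(y)|\one_{y<L},&\alpha\ge1.\end{cases}
$$
In each case the right side, evaluated at $y=b^\pm$, tends to $0$ in $L^1(I)$. The claim follows.

On $\cE$ one has $\rho_\eps>2L$ if $\alpha<0$, and $\rho_\eps<L/2$ if $\alpha>0$. In both cases $\rho_\eps\le2\Phi(\rho_\eps)\le\Phi(U)+\Phi(V)$. Thus
\begin{equation}\label{massE}
\int_I\int_0^1\rho_\eps\one_\cE=o(\eps),
\end{equation}
which proves (i).

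(ii) The assumptions give $\rho_\eps\ge\gamma/2$ and $\rho_\eps\le N+\frac12|U-V|\le C|U-V|$. Hence $|q|\ge c\rho_\eps^{1+\alpha}/\eps$. If $\alpha\ge-1$, this is at least $c'/\eps$. If $\alpha<-1$, then outside $\cE$ it is at least $c(2L)^{1+\alpha}/\eps=c'L$, which tends to $+\infty$. Finally $|\cE|=o(\eps)$ by \eqref{massE}.
\end{proof}

\subsection{Vanishing of the entropy production}

Inequality \eqref{ent} bounds the entropy production in the normalization used there. We now show that it tends to $0$.

\begin{Prop}\label{P-prod}
For every $\gamma>0$,
$$
\iint\int_\gamma^\infty|B''(\xi)|\,d_\xi\,d\xi\to0 .
$$
The same holds with $\gamma=0$ if time is restricted to a good interval. Moreover, for any $t_\eps\to0$,
\begin{equation}\label{Bsmall}
\eps\int_0^1(|B(U)|+|B(V)|)(t_\eps)\,dx\to0 .
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: bounded levels.} Let $\Phi(y)=y-\ln(1+y)$, so that $0\le\Phi'<1$ and $\Phi''=(1+y)^{-2}$. Fix $N\ge1$. By \eqref{ent}, $\iint q\,(\Phi'(U)-\Phi'(V))$ is bounded. On the set where $|U\wedge N-V\wedge N|\ge\gamma$, we have $|\Phi'(U)-\Phi'(V)|\ge\gamma(1+N)^{-2}$, and Proposition \ref{P-ball}(ii) applies. The measure of this set therefore tends to $0$, for each $\gamma>0$. Hence
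\begin{equation}\label{UV}
\iint|U\wedge N-V\wedge N|\to0 .
\end{equation}

For $f\in C^1([0,T];[0,N])$, put
$$
\eta(t,y)=\Phi(y\wedge N)-\Phi(f(t))-\Phi'(f(t))(y\wedge N-f(t)).
$$
Then $0\le\eta\le|y\wedge N-f|$, the function $\eta$ is $1$-Lipschitz in $y\wedge N$, and $\p_t\eta$ is bounded. Also
$$
\p_y\eta=\Phi'(y\wedge N)-\Phi'(f)-(\Phi'(N)-\Phi'(f))\one_{y>N}.
$$
With $\Pi_N=\int_0^N\Phi''(\xi)d_\xi\,d\xi$, it follows that
$$
D_+\eta(t,U)+D_-\eta(t,V)\le-2\Pi_N+2d_N+C\eps ,
$$
where $C$ depends on $N$ and $f$. Multiply by $1-x$ and integrate:
$$
2\iint(1-x)\Pi_N\le2\iint d_N+\int_0^T|b_\eps^-\wedge N-f|+\iint|U\wedge N-V\wedge N|+C\eps .
$$
By \eqref{ent} applied to $(y-N)_+$, we have $2\iint d_N\le\sum_\pm\int_0^T(b^\pm-N)_++O(\eps)$. Let $\eps\to0$, using \eqref{UV}, and then let $f\to b^-\wedge N$ in $L^1$. Adding the symmetric estimate with the weight $x$, we find
$$
\limsup_{\eps\to0}\iint\Pi_N\le\sum_\pm\int_0^T(b^\pm-N)_+ .
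$$
The left side is nondecreasing in $N$, and the right side tends to $0$ as $N\to\infty$. So the left side vanishes for every $N$. Since $|B''|\le C_N\Phi''$ on $[1/N,N]$, these levels contribute $o(1)$.

\emph{Step 2: large and small levels.} For $N\ge1$ consider
$$
\Phi_N^+(y)=\int_N^\infty|B''(\xi)|(y-\xi)_+d\xi,\qquad
\Phi_N^-(y)=\int_0^{1/N}|B''(\xi)|(\xi-y)_+d\xi .
$$
These functions are convex, $\Lambda$-Lipschitz, and vanish at $y=1$. They are bounded by the same integrals with $A''$ in place of $B''$. The latter do not depend on $\eps$, are at most $|A(y)-A(1)-y+1|$, and decrease to $0$ as $N\to\infty$ wherever they are finite. If $I$ is good, dominated convergence therefore gives
$$
\lim_{N\to\infty}\ \sup_\eps\Big(\int_0^T\Phi_N^+(b_\eps^\pm)+\int_I\Phi_N^-(b_\eps^\pm)\Big)=0 ,
$$
where the first term only requires $A(b^\pm)_+\in L^1$. Next, $\eps\Phi_N^+(y)\le Cy$ and $\eps\Phi_N^+(y)\to0$ for each $y$, so
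$$
\eps\int_0^1(\Phi_N^+(U_\eps^{in})+\Phi_N^+(V_\eps^{in}))\to0 .
$$
Finally $\eps\Phi_N^-\le\eps\Phi_1^-(0)=\eps|B(0)+1|\to0$. Apply \eqref{ent} to $\Phi_N^+$ on $(0,T)$ and to $\Phi_N^-$ on $I$. The levels $\xi>N$, and on $I$ the levels $\xi<1/N$, then contribute an amount whose $\limsup$ tends to $0$ as $N\to\infty$. With Step 1, this proves the first two assertions.

For \eqref{Bsmall}, observe that $|B(y)|\le\Phi_1^+(y)+y+|B(0)|$, and apply \eqref{ent} to $\Phi_1^+(y)+y$ on $(0,t_\eps)$.
\end{proof}

\subsection{The initial layer}

The initial data need not be at equilibrium. Set
$$
U^0(s,x)=\rho^{in}+ze^{-2(\rho^{in})^\alpha s},\qquad V^0(s,x)=\rho^{in}-ze^{-2(\rho^{in})^\alpha s},
$$
where $z=u^{in}-v^{in}$, with $U^0=V^0=0$ where $\rho^{in}=0$.

\begin{Prop}\label{P-layer}
For each $S>0$, uniformly in $s\in[0,S]$,
$$
\|U(\eps^2s)-U^0(s)\|_G+\|V(\eps^2s)-V^0(s)\|_G\to0 .
$$
\end{Prop}

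\begin{proof}
\emph{Step 1.} Let $x_0$ be a Lebesgue point of $U^{in}$ and $V^{in}$, with $\rho_0:=\rho^{in}(x_0)>0$. In the variables $s=t/\eps^2$ and $y=(x-x_0)/\eps$, the system is
$$
(\p_s+\p_y)U=-h(U,V),\qquad(\p_s-\p_y)V=h(U,V).
$$
Its initial data converge in $L^1_{loc}(dy)$ to the constants $U^{in}(x_0)$, $V^{in}(x_0)$.

Let $(\tilde U,\tilde V)(s)$ be a nonnegative solution independent of $y$, with $\tilde U+\tilde V=2\rho_0$. Put $\tilde h=h(\tilde U,\tilde V)$ and
$$
\Delta=|U-\tilde U|+|V-\tilde V|,\qquad m(s)=\int_{|y|\le S+1-s}\Delta\,dy .
$$
Then
$$
m'\le2\int_{|y|\le S+1-s}\Big((\tilde h-h)_+\one_{U\ge\tilde U,\,V\le\tilde V}+(h-\tilde h)_+\one_{U\le\tilde U,\,V\ge\tilde V}\Big)dy .
$$
Where $\Delta\le\rho_0$ the integrand is at most $C\Delta$, because $h$ is Lipschitz on $\{\rho_0\le U+V\le3\rho_0\}$. In general the first term is at most $|\tilde h|+h_-$, and on its support $h<0$ forces $\tilde U\le U<V\le\tilde V$. The second term is symmetric. Since $|h|\le2\rho_\eps^{1+\alpha}$, the integrand is at most
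\begin{equation}\label{layerbound}
C\Delta+2\rho_\eps^{1+\alpha}\one_{\{\Delta>\rho_0,\ \tilde U\wedge\tilde V\le\rho_\eps\le2\rho_0\}},\qquad C=C(\alpha,\rho_0).
\end{equation}
If $\alpha\ge-1$, or if $\tilde U\wedge\tilde V$ is bounded away from $0$, we get $m'\le C'm$. Taking $(\tilde U,\tilde V)=(U^0,V^0)(\cdot,x_0)$, we conclude that
\begin{equation}\label{local}
\sup_{s\le S}\int_{|y|\le S+1-s}\big(|U-U^0(s,x_0)|+|V-V^0(s,x_0)|\big)dy\to0 ,
\end{equation}
unless $\alpha<-1$ and one of $U^{in}(x_0)$, $V^{in}(x_0)$ vanishes.

Suppose then that $\alpha<-1$ and, say, $U^{in}(x_0)=0$. We have $(\p_s-\p_y)V\ge-2^{-\alpha}V^{1+\alpha}$. So there is $s_0\in(0,S]$, independent of $\eps$, such that $V\ge\rho_0/2$ up to time $s_0$ on each characteristic that starts with $V\ge\rho_0$. The part of the region $\{s\le s_0,\ |y|\le S+1-s\}$ where $\rho_\eps<\rho_0/4$ thus has measure $o(1)$.

Let $(\tilde U,\tilde V)$ start from $(\delta,2\rho_0-\delta)$, with $0<\delta<\rho_0$. Then \eqref{layerbound} is at most $C''\Delta+2\delta^{1+\alpha}\one_{\rho_\eps<\rho_0/4}$, with $C''$ independent of $\delta$. Gronwall's inequality gives $\limsup_\eps\sup_{[0,s_0]}m=O(\delta)$. Letting $\delta\to0$ proves \eqref{local} up to time $s_0$. From then on $(U^0\wedge V^0)(s,x_0)$ is bounded away from $0$, and the first argument applies. Thus \eqref{local} holds in all cases.

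\emph{Step 2.} Extend all functions by $0$ outside $(0,1)$. The quantity
$$
\int_{-1}^1\big(U^0(s,x_0)-U(\eps^2s,x_0+\eps y)\big)_+dy
$$
is at most $4\rho^{in}(x_0)$. By Step 1 it tends to $0$ uniformly in $s$, for almost every $x_0$. Integrate in $x_0$, and use the uniform continuity of translations on the compact subset $\{U^0(s):s\le S\}$ of $L^1$. The same reasoning applies to $V$. We obtain, uniformly in $s\le S$,
\begin{equation}\label{deficit}
\|(U^0(s)-U(\eps^2s))_+\|_{L^1}+\|(V^0(s)-V(\eps^2s))_+\|_{L^1}\to0 .
\end{equation}

\emph{Step 3.} For $t\le S\eps^2$, test the continuity equation with $\psi=G+S\eps-t/\eps\ge G$. We have $\rho_\eps\p_t\psi+j\p_x\psi\le0$. At the boundary, $0\le\psi\le S\eps$ and the incoming currents are at most $b_\eps^\pm/2\eps$. Hence
$$
\|\rho_\eps(t)\|_G\le\int_0^1(G+S\eps)\rho_\eps(0)+\frac S2\sum_\pm\int_0^{S\eps^2}b_\eps^\pm=\|\rho^{in}\|_G+o(1).
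$$
Since $U^0+V^0=2\rho^{in}$ and $|y|=y+2y_-$, this bound and \eqref{deficit} prove the proposition.
\end{proof}

\section{The diffusion limit}

\subsection{A corrected $L^1$ distance}\label{S-dist}

We carry out the computation on an interval $J=(x_-,x_+)$, with $G=(x_+-x)(x-x_-)$ and any $\Lambda>0$ in \eqref{defB}. Only \S\ref{S-line} uses this freedom. Let $\bar\rho$ be a smooth positive solution of \eqref{diff} on $[0,T]\times\bar J$, and set
$$
\bar j=-\tfrac12\p_xA(\bar\rho),\qquad\bar q=\bar\rho^\alpha\bar j,\qquad\bar U=\bar\rho+\eps\bar j,\qquad\bar V=\bar\rho-\eps\bar j .
$$
Assume that $\eps|\bar j|\le\bar\rho/2$. Since $\p_t\bar\rho+\p_x\bar j=0$ and $\p_x\bar\rho=-2\bar q$, we have
$$
D_+\bar U=-2\bar q+\eps^2\p_t\bar j,\qquad D_-\bar V=2\bar q-\eps^2\p_t\bar j .
$$

Let $P(y)$ be either $y_+$ or $y_-$, with the convention $P'(0)=0$. Put
$$
P_U=P(U-\bar U),\qquad Q_U=P(B(U)-B(\bar U)),\qquad\sigma_U=P'(U-\bar U),
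$$
and define $P_V,Q_V,\sigma_V$ in the same way. The chain rule gives
\begin{equation}\label{eqP}
\p_t(P_U+P_V)+\frac1\eps\p_x(P_U-P_V)\le-\frac2\eps(\sigma_U-\sigma_V)(q-\bar q)+\eps|\p_t\bar j| .
\end{equation}
Because $B$ is strictly increasing, it also gives
\begin{equation}\label{eqQ}
D_+Q_U=-2\sigma_U(j-\bar j)+E_U,\qquad D_-Q_V=2\sigma_V(j-\bar j)+E_V .
\end{equation}
Here $|E_U|+|E_V|\le2(e+\bar e)$, where
$$
\begin{aligned}
e&=|\sigma_U|\,|B'(U)q-j|+|\sigma_V|\,|B'(V)q-j|,\\
\bar e&=|B'(\bar U)\bar q-\bar j|+|B'(\bar V)\bar q-\bar j|+\eps^2(B'(\bar U)+B'(\bar V))|\p_t\bar j| .
\end{aligned}
$$

The main point is that the terms in $j-\bar j$ compensate the flux in \eqref{eqP}. Indeed $(U-\bar U)-(V-\bar V)=2\eps(j-\bar j)$, so the convexity of $P$ yields
$$
2\sigma_V(j-\bar j)\le\frac{P_U-P_V}\eps\le2\sigma_U(j-\bar j).
$$
As $G'=(x_+-x)-(x-x_-)$, it follows that
\begin{equation}\label{cancel}
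G'\,\frac{P_U-P_V}\eps-2(x_+-x)\sigma_U(j-\bar j)+2(x-x_-)\sigma_V(j-\bar j)\le0 .
\end{equation}
Multiply \eqref{eqP} by $G$, and the two equations \eqref{eqQ} by $x_+-x$ and $x-x_-$ respectively. Add them and integrate by parts. The outgoing traces have weight $0$. Using \eqref{cancel}, and discarding the term $\int_J(Q_U+Q_V)\ge0$ on the left side, we have proved the following.

\begin{Prop}\label{P-key}
The functional
$$
\cF(t)=\int_J\Big(G\,(P_U+P_V)+\eps(x_+-x)Q_U+\eps(x-x_-)Q_V\Big)dx
$$
satisfies
\begin{equation}\label{key}
\begin{aligned}
\frac{d\cF}{dt}\le{}&|J|\big(Q_U(t,x_-)+Q_V(t,x_+)\big)+2|J|\int_J(e+\bar e)\,dx\\
&+\eps\int_JG|\p_t\bar j|\,dx-\frac2\eps\int_JG\,(\sigma_U-\sigma_V)(q-\bar q)\,dx .
\end{aligned}
\end{equation}
\end{Prop}

To estimate $e$, note that $B'(\rho_\eps)\rho_\eps^\alpha$ lies in $[0,1]$, and equals $1$ outside $\cE$ when $\rho_\eps>0$. Hence
\begin{equation}\label{eU}
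|B'(U)q-j|\le|q|\,|B'(U)-B'(\rho_\eps)|+|j|\one_\cE ,
\end{equation}
and similarly for $V$. Since $B'$ is monotone and $\rho_\eps$ lies between $U$ and $V$, we obtain
\begin{equation}\label{ebound}
e\le|q|\,|B'(U)-B'(V)|+2|j|\one_\cE=\int_0^\infty|B''(\xi)|d_\xi\,d\xi+2|j|\one_\cE .
\end{equation}

It remains to examine the last term of \eqref{key}.

\begin{Lem}\label{L-mono}
There is $\theta=\theta(\alpha)\in(0,\frac12]$ with the following property. Assume that $\eps|\bar j|\le\theta\bar\rho$. If $\alpha\ge-1$, then
$$
(\sigma_U-\sigma_V)(q-\bar q)\ge0 .
$$
If $\alpha<-1$, $J=(0,1)$ and $\bar\rho$ is fixed, the same inequality holds outside a set of measure $o(\eps)$, and the left side is everywhere at least $-|\bar q|$.
\end{Lem}

\begin{proof}
By symmetry we may assume that $\sigma_U>\sigma_V$. Then $U\ge\bar U$ and $V\le\bar V$, and we must compare $h(U,V)=2\eps q$ with $h(\bar U,\bar V)=2\eps\bar q$. Direct differentiation shows that $\p_Uh\ge0\ge\p_Vh$ in the cone $|\alpha|\,|U-V|\le U+V$. Let $\kappa=1/(2+2|\alpha|)$, and take $\theta\le\kappa/2$.

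Suppose that $U-V\le\kappa\bar\rho$. Along the segment from $(\bar U,\bar V)$ to $(U,V)$, the difference of the coordinates is at most $\kappa\bar\rho$ in absolute value, and their sum is within $2\kappa\bar\rho\le\bar\rho$ of $2\bar\rho$. So the segment lies in the cone, and $q\ge\bar q$.

Suppose that $U-V>\kappa\bar\rho$. Then $q>0$ and $\rho_\eps\ge\kappa\bar\rho/2$. Since $V\le2\bar\rho$, we also have $\rho_\eps\le C(U-V)$. If $\alpha\ge-1$, it follows that
$$
h(U,V)\ge c\rho_\eps^{1+\alpha}\ge c'\bar\rho^{1+\alpha}\ge2\theta\bar\rho^{1+\alpha}\ge h(\bar U,\bar V)
$$
for $\theta$ small enough, depending only on $\alpha$. If $\alpha<-1$, apply Proposition \ref{P-ball}(ii) with $N=2\max\bar\rho$ and $\gamma=\kappa\min\bar\rho$. For small $\eps$ it gives $q\ge\omega_\eps\ge\max\bar q$ outside a set of measure $o(\eps)$.
\end{proof}

\subsection{Proof of Theorem \ref{T-main}}

We return to $J=(0,1)$ and $\Lambda=2^{1+|\alpha|}/\eps$.

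\begin{Prop}\label{P-comp}
Let $\bar\rho$ be a regular solution, with data $\bar\rho^{in}$, $\bar b^\pm$.

\emph{(i)} If $P(y)=y_+$, or if $P(y)=y_-$ and $(0,T)$ is good, then
$$
\limsup_{\eps\to0}\sup_{t\le T}\|P(\rho_\eps-\bar\rho)(t)\|_G\le\|P(\rho^{in}-\bar\rho^{in})\|_G+\frac12\sum_\pm\int_0^TP(A(b^\pm)-A(\bar b^\pm)).
$$

\emph{(ii)} If $(\tau,t)$ is good, then
$$
\limsup_{\eps\to0}\|(\bar\rho-\rho_\eps)_+(t)\|_G\le\|\bar\rho(\tau)\|_G+\frac12\sum_\pm\int_\tau^t(A(\bar b^\pm)-A(b^\pm))_+ .
$$
\end{Prop}

\begin{proof}
For small $\eps$ we have $\eps|\bar j|\le\theta\bar\rho$, and $B'=A'$ on the ranges of $\bar U$ and $\bar V$. Thus $\bar e=O(\eps)$. By Lemma \ref{L-mono}, the last term of \eqref{key} is bounded above by a nonnegative function of $t$ whose integral is $o(1)$.

On a good interval the integral of $e$ tends to $0$, by \eqref{ebound} and Propositions \ref{P-ball} and \ref{P-prod}. If $P(y)=y_+$, this holds on all of $(0,T)$. To see it we may assume that $\alpha\ge1$, since $(0,T)$ is good otherwise. Where $\sigma_U\ne0$, both $U$ and $\rho_\eps$ are at least $\gamma=\frac14\min\bar\rho$, and similarly for $V$. For small $\eps$ such points are not in $\cE$. So \eqref{eU} gives $e\le\int_\gamma^\infty|B''|d_\xi\,d\xi$, and Proposition \ref{P-prod} applies.

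Since $0\le B'\le A'$, we have $Q_U(t,0)\le P(A(b_\eps^-)-A(\bar b^-))+O(\eps)$, and likewise at $x=1$. By convexity, $2\|P(\rho_\eps-\bar\rho)\|_G\le\cF$. Integrating \eqref{key} and using dominated convergence for the boundary terms, we get
\begin{equation}\label{integrated}
2\|P(\rho_\eps-\bar\rho)(t)\|_G\le\cF(\tau)+\sum_\pm\int_\tau^tP(A(b^\pm)-A(\bar b^\pm))+o(1).
\end{equation}
This is uniform for $\tau\le t$ in the closure of a fixed good interval, and in $[0,T]$ if $P(y)=y_+$.

To prove (i), take $\tau=S\eps^2$. By Proposition \ref{P-layer} and \eqref{Bsmall},
$$
\cF(S\eps^2)\to\|P(U^0(S)-\bar\rho^{in})\|_G+\|P(V^0(S)-\bar\rho^{in})\|_G .
$$
The right side tends to $2\|P(\rho^{in}-\bar\rho^{in})\|_G$ as $S\to\infty$. For $t\le S\eps^2$, Proposition \ref{P-layer} shows that $\rho_\eps(t)\to\rho^{in}$ uniformly in $L^1_G$. This proves (i).

To prove (ii), take $P(y)=y_-$. Then $P_U+P_V\le2\bar\rho$, while $Q_U$ and $Q_V$ are at most $B(2\max\bar\rho)-B(0)=o(1/\eps)$. Hence $\cF(\tau)\le2\|\bar\rho(\tau)\|_G+o(1)$, and \eqref{integrated} gives (ii).
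\end{proof}

Under the hypothesis of Theorem \ref{T-main}, apply (i) with both choices of $P$ and with $\bar\rho=\rho_k$, the sequence of Proposition \ref{P-limit}. Letting $k\to\infty$ proves the first assertion.

Assume now that $b^\pm$ are bounded and that $u^{in},v^{in}\in L^r$. Let $\xi\ge1\vee\|b^-\|_\infty\vee\|b^+\|_\infty$. Apply \eqref{ent} to convex Lipschitz functions increasing to $(y-\xi)_+^r$. We find, for every $t$,
$$
\int_0^1\big((U-\xi)_+^r+(V-\xi)_+^r\big)(t)\le\int_0^1\big((U^{in}-\xi)_+^r+(V^{in}-\xi)_+^r\big).
$$
So the functions $\rho_\eps(t)^r$ are uniformly integrable, uniformly in $\eps$ and $t$. By Fatou's lemma, so are the functions $\rho(t)^r$. The first assertion gives convergence in measure uniformly in $t$, and the convergence in $L^r$ follows. \qed

\subsection{Extinction: proof of Theorem \ref{T-sharp}(a)}\label{S-ext}

Here $\alpha\ge1$.

\begin{Lem}\label{L-ext}
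There is a function $\omega$, with $\omega(\tau)\to0$ as $\tau\to0$, such that $\|\rho^0(t)\|_G\le\omega(t-s)$ whenever $(s,t)$ is not good.
\end{Lem}

\begin{proof}
Fix $0<\eta<1<M$, and let $\bar\rho\le M$ be a regular solution. For $s\le t'\le t$ set
$$
W(t',x)=\int_s^{t'}\big(A(M)-A(\bar\rho(\tau,x))\big)d\tau\ge0,\qquad N=W(t,0)+W(t,1).
$$
By \eqref{diff}, $|\p_{xx}W|=2|\bar\rho(t')-\bar\rho(s)|\le2M$. It follows that
$$
\|W(t')\|_{C^2([0,1])}\le C(N+M),\qquad W(t,x)\ge NG(x)-M .
$$
Test \eqref{kato}, for the pair $\bar\rho$ and $\eta$, with $G^2W$. There is no boundary term, and $W$ vanishes at time $s$. Where $\bar\rho>\eta$, both $\p_{t'}W$ and $A(\bar\rho)-A(\eta)$ are at most $A(M)-A(\eta)$. Therefore
$$
\int_0^1G^2W(t)\,(\bar\rho(t)-\eta)_+\le C_{\eta,M}(t-s)(N+1).
$$
If $N\ge1$, the lower bound on $W$ and H\"older's inequality give
\begin{equation}\label{ext}
\|(\bar\rho(t)-\eta)_+\|_G\le M^{2/3}\Big(\int_0^1G^3(\bar\rho(t)-\eta)_+\Big)^{1/3}\le C'_{\eta,M}\Big(t-s+\frac1N\Big)^{1/3}.
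\end{equation}

By approximation, \eqref{ext} holds for the solution $\rho^{\delta,M}$ with data $\rho^{in}\wedge M$ and $(b^\pm\vee\delta)\wedge M$, provided that the corresponding $N$ exceeds $1$. If $(s,t)$ is not good, this $N$ tends to $+\infty$ as $\delta\to0$. On the other hand, \eqref{stab} gives, for $\delta<1$,
$$
\|(\rho^\delta-\rho^{\delta,M})_+(t)\|_G\le\mu(M):=\|(\rho^{in}-M)_+\|_G+\frac12\sum_\pm\int_0^T(A(b^\pm)-A(M))_+ .
$$
Hence $\|\rho^0(t)\|_G\le\eta+\mu(M)+C'_{\eta,M}(t-s)^{1/3}$. Since $\mu(M)\to0$ as $M\to\infty$, the infimum over $\eta$ and $M$ defines $\omega$.
\end{proof}

The lemma shows that $\rho^0(t)=0$ if no interval $(s,t)$ is good. To prove the convergence, apply Proposition \ref{P-comp} to regular solutions approximating $\rho^\delta$, and then let $\delta\to0$. Part (i) gives, for every $t$,
$$
\|(\rho_\eps-\rho^0)_+(t)\|_G\to0 .
$$
Part (ii) gives, whenever $(\tau,t)$ is good,
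\begin{equation}\label{lower}
\limsup_{\eps\to0}\|(\rho^0-\rho_\eps)_+(t)\|_G\le\|\rho^0(\tau)\|_G .
\end{equation}

Fix $t>0$, the case $t=0$ being obvious. If $(0,t)$ is good, then \eqref{stab} shows that $\rho^0$ is the solution of \eqref{diff}--\eqref{diffdata} on $[0,t]$, and Theorem \ref{T-main} applies. If no interval $(s,t)$ is good, then $\rho^0(t)=0$ and the upper bound suffices.

In the remaining case, let $t_0<t$ be the infimum of those $s$ for which $(s,t)$ is good. For $t_0<\tau<t$, the interval $(\tau,t)$ is good and the interval $((2t_0-\tau)_+,\tau)$ is not. By Lemma \ref{L-ext}, the right side of \eqref{lower} tends to $0$ as $\tau\downarrow t_0$. \qed

\subsection{Optimality: proof of Theorem \ref{T-sharp}(b)}

Choose $\kappa$ with $r\vee|\alpha|<\kappa<1+|\alpha|$. We take $2\varphi=b$, where
$$
b=1+\sum_{k\ge1}(L_k-1)\one_{I_k},\qquad I_k=(T-2\tau_k,T-\tau_k),\qquad\tau_k=L_k^{-\kappa}.
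$$
The numbers $L_k$ are chosen inductively. They increase so fast that the intervals $I_k$ are disjoint, lie in $(0,T)$, and satisfy $\sum L_k^r\tau_k<\infty$. Let $b_k$ be the $k$-th partial sum, and let $\rho^{(k)}$ solve \eqref{diff} with initial value $1$ and both boundary values equal to $b_k$.

By \eqref{stab}, $1\le\rho^{(k)}\le L_k$. By \eqref{vweak}, the function $m(t)=\|\rho^{(k)}(t)\|_G$ satisfies
$$
m'=A(b_k)-\int_0^1A(\rho^{(k)})\,dx .
$$
Keep $L_1,\dots,L_{k-1}$ fixed and let $L_k\to\infty$. Then $\tau_kA(L_k)\to\infty$ because $\kappa<1+|\alpha|$. Also $m\le C_k+\tau_kA(L_k)=o(L_k)$ because $\kappa>|\alpha|$. So $\rho^{(k)}/L_k$, which takes values in $[0,1]$, tends to $0$ in $L^1(0,1)$ uniformly in $t$.

Since $A(\rho^{(k)})\le A(L_k)\rho^{(k)}/L_k$, for $L_k$ large enough we have $\int_0^1A(\rho^{(k)})\le\frac14A(L_k)$ at all times. Integrating over $(T-2\tau_k,T)$, we may thus arrange that
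$$
m(T)\ge\tfrac12\tau_kA(L_k)\ge k+2 .
$$
By Theorem \ref{T-main}, there is $\eps_k<1/k$ for which the kinetic solution with boundary data $b_k/2$ satisfies $\|\rho_{\eps_k}(T)\|_G\ge k+1$.

All these solutions have $U,V\ge1$, and $h$ is globally Lipschitz on $[1,\infty)^2$. For fixed $\eps_k$, the density at time $T$ therefore depends continuously in $L^1$ on the boundary data. Choose $L_{k+1},L_{k+2},\dots$ so large that replacing $b_k$ by $b$ changes $\|\rho_{\eps_k}(T)\|_G$ by at most $1$. Then $\|\rho_{\eps_k}(T)\|_G\ge k$ for every $k$. \qed

\subsection{The whole line: proof of Theorem \ref{T-line}}\label{S-line}

Write $\langle x\rangle=(1+x^2)^{1/2}$. Let $\bar\rho^{in}$ be smooth, positive, and equal to a multiple of $|x|^{-2/\alpha}$ for large $|x|$. Since $\alpha<2$, such functions are dense among the nonnegative elements of $L^1(\R)$. Each of them lies between two time translates of Barenblatt solutions
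$$
\Big(\frac{2-\alpha}\alpha\,\frac t{x^2+Kt^{2/(2-\alpha)}}\Big)^{1/\alpha},\qquad K>0 .
$$
Solving Dirichlet problems on expanding intervals yields a smooth solution $\bar\rho$ of \eqref{diff} between these barriers, with initial value $\bar\rho^{in}$. For large $\lambda$, the functions $\lambda^{2/\alpha}\bar\rho(t,\lambda x)$ solve \eqref{diff} on $\frac12<|x|<2$. They are uniformly bounded above and below there, and have a fixed smooth initial value. Parabolic estimates \cite{LSU} therefore give, on $[0,T]\times\R$,
\begin{equation}\label{tails}
c\langle x\rangle^{-2/\alpha}\le\bar\rho\le C\langle x\rangle^{-2/\alpha},\qquad|\bar j|+|\p_t\bar j|\le C\langle x\rangle^{1-2/\alpha}.
\end{equation}
In particular $\bar\rho$ conserves mass, so it is the maximal solution with its initial datum.

Take $J=(-R,R)$ with $R=c_0/\eps$. If $c_0$ and $\eps$ are small enough, \eqref{tails} gives $\eps|\bar j|\le\theta\bar\rho$ on $J$. In \eqref{defB} take $\Lambda=\ell^{-\alpha}$, where $\ell=\frac12\min_{[0,T]\times\bar J}\bar\rho$ is of order $\eps^{2/\alpha}$. Then $\bar U,\bar V\ge\ell$. Put $\nu=\eps^{2/\alpha-1}$, which tends to $0$. Since $\alpha>1$, the function $B$ is bounded, and
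$$
\beta:=B(\infty)-B(0)\le C\ell^{1-\alpha}\le C\nu R .
$$

Apply \eqref{key} with $P(y)=y_-$, divide by $R^2$, and integrate in time. The last term is nonpositive by Lemma \ref{L-mono}. All the other errors are $O(\nu)$, as follows.
\begin{itemize}
\item Since $Q_U,Q_V\le\beta$, the boundary terms are $O(\beta/R)$. The part of $\cF/R^2$ that contains $Q_U$ and $Q_V$ is $O(\eps\beta)$.
\item On $\cE$ we have $|j|\le\ell/\eps\le C\nu$. The inequality \eqref{ent} on $J$, for the convex function $B(\infty)-B$ with values in $[0,\beta]$, gives
$$
\int_0^T\!\!\int_J|q|\,|B'(U)-B'(V)|\le(2R\eps+T)\beta .
$$
By \eqref{ebound}, $R^{-1}\int_0^T\int_Je=O(\nu)$.
\item By \eqref{tails}, on $J$ we have $\bar e\le C\eps\langle x\rangle^{2-2/\alpha}+C\eps^2\langle x\rangle^{3-2/\alpha}\le C\nu$. Also $\eps\int_J(|\bar j|+|\p_t\bar j|)\le C\nu$.
\end{itemize}
Hence, for $S\eps^2\le t\le T$,
$$
2\int_J\Big(1-\frac{x^2}{R^2}\Big)(\bar\rho-\rho_\eps)_+(t)\le\int_\R\big((\bar\rho-U)_++(\bar\rho-V)_+\big)(S\eps^2)+C\nu .
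$$
The weight on the left can be removed, and $J$ replaced by $\R$, with an error $o(1)$, because $(\bar\rho-\rho_\eps)_+\le C\langle x\rangle^{-2/\alpha}$.

Steps 1 and 2 in the proof of Proposition \ref{P-layer} apply unchanged on $\R$. So \eqref{deficit} holds in $L^1(\R)$. It controls both the right side above and the times $t\le S\eps^2$. Letting $\eps\to0$ and then $S\to\infty$, we obtain
$$
\limsup_{\eps\to0}\sup_{t\le T}\|(\bar\rho-\rho_\eps)_+(t)\|_{L^1}\le\|(\bar\rho^{in}-\rho^{in})_+\|_{L^1}.
$$
Let $\rho$ be the maximal solution with datum $\rho^{in}$, and let $\bar\rho^{in}\to\rho^{in}$ in $L^1$. By the contraction property, $(\rho-\rho_\eps)_+\to0$ in $L^1(\R)$, uniformly in $t$. Finally,
$$
\|\rho_\eps(t)\|_{L^1}\le\|\rho^{in}\|_{L^1}=\|\rho(t)\|_{L^1},
$$
so that $\|\rho_\eps(t)-\rho(t)\|_{L^1}\le2\|(\rho-\rho_\eps)_+(t)\|_{L^1}$. This completes the proof. \qed

\begin{thebibliography}{99}

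\bibitem{Carl} {\sc T. Carleman.} Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz. Almqvist-Wiksells, Uppsala, 1957.

\bibitem{CL} {\sc B. Choi, K.-A. Lee.} Multi-D fast diffusion equation via diffusive scaling of generalized Carleman kinetic equation. arXiv:1510.08997.

\bibitem{ERV} {\sc J. R. Esteban, A. Rodr\'\i guez, J. L. V\'azquez.} A nonlinear heat equation with singular diffusivity. {\em Comm. Partial Differential Equations} {\bf 13} (1988) 985--1039.

\bibitem{GS} {\sc F. Golse, F. Salvarani.} The nonlinear diffusion limit for generalized Carleman models: the initial-boundary value problem. {\em Nonlinearity} {\bf 20} (2007) 927--942.

\bibitem{Kr} {\sc S. N. Kruzhkov.} First order quasilinear equations in several independent variables. {\em Math. USSR Sbornik} {\bf 10} (1970) 217--243.

\bibitem{Kurtz} {\sc T. G. Kurtz.} Convergence of sequences of semigroups of nonlinear operators with an application to gas kinetics. {\em Trans. Amer. Math. Soc.} {\bf 186} (1973) 259--272.

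\bibitem{LSU} {\sc O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'ceva.} Linear and Quasilinear Equations of Parabolic Type. Amer. Math. Soc., Providence, 1968.

\bibitem{LPT} {\sc P.-L. Lions, B. Perthame, E. Tadmor.} A kinetic formulation of multidimensional scalar conservation laws and related equations. {\em J. Amer. Math. Soc.} {\bf 7} (1994) 169--191.

\bibitem{LT} {\sc P.-L. Lions, G. Toscani.} Diffusive limit for finite velocity Boltzmann kinetic models. {\em Rev. Mat. Iberoamericana} {\bf 13} (1997) 473--513.

\bibitem{McKean} {\sc H. P. McKean.} The central limit theorem for Carleman's equation. {\em Israel J. Math.} {\bf 21} (1975) 54--92.

\bibitem{PT} {\sc A. Pulvirenti, G. Toscani.} Fast diffusion as a limit of a two-velocity kinetic model. {\em Rend. Circ. Mat. Palermo Suppl.} {\bf 45} (1996) 521--528.

\bibitem{Salv} {\sc F. Salvarani.} Diffusion limits for the initial-boundary value problem of the Goldstein-Taylor model. {\em Rend. Sem. Mat. Univ. Politec. Torino} {\bf 57} (1999) 209--220.

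\bibitem{ST} {\sc F. Salvarani, G. Toscani.} The diffusive limit of Carleman-type models in the range of very fast diffusion equations. {\em J. Evol. Equ.} {\bf 9} (2009) 67--80.

\bibitem{SV} {\sc F. Salvarani, J. L. V\'azquez.} The diffusive limit for Carleman-type kinetic models. {\em Nonlinearity} {\bf 18} (2005) 1223--1248.

\bibitem{V92} {\sc J. L. V\'azquez.} Nonexistence of solutions for nonlinear heat equations of fast-diffusion type. {\em J. Math. Pures Appl.} {\bf 71} (1992) 503--526.

\bibitem{VPME} {\sc J. L. V\'azquez.} The Porous Medium Equation: Mathematical Theory. Oxford University Press, 2007.

\end{thebibliography}
\end{document}
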